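\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ia}{\int_0^{\hat a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Age-structured Models with Nonlocal Diffusion of Dirichlet Type: the Critical Diffusion Rate and the Local Limit}
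\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An age-structured operator with nonlocal diffusion need not have a principal eigenvalue. Ducrot, Kang and Ruan gave two sufficient conditions for existence. We give a necessary and sufficient one, in terms of a critical diffusion rate $D^*$ that we characterize exactly and estimate from both sides. Above $D^*$ there is a continuous principal eigenfunction. At $D^*$ there is an integrable but unbounded one. Below $D^*$ there are only eigenmeasures with a singular part, and we find all of them. Each of the two earlier conditions is equivalent to $D^*=0$. We then prove the conjecture of the same authors that, under diffusive scaling of the kernel, the principal eigenvalue converges to that of the model with local diffusion. This follows from an asymptotic formula that is uniform in the diffusion rate and holds for every bounded domain and every centered kernel.

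\medskip\noindent{\em Key words:} Age structure; Nonlocal diffusion; Principal eigenvalue; Critical diffusion rate; Eigenmeasure; Local limit.

\smallskip\noindent{\em AMS subject classifications:} 35K57, 45C05, 47A10, 92D25
\end{abstract}

\tableofcontents

\section{Introduction}
We ask when the following model has a principal eigenvalue, and how its growth rate depends on the rate and the range of diffusion:
\begin{equation}\label{model}
\begin{cases}
(\partial_t+\partial_a)u=D\left[\int_\Omega J(x-y)u(t,a,y)dy-u\right]-\mu(a,x)u, & t>0,\ a\in(0,\hat a),\ x\in\Ob,\\[1mm]
u(t,0,x)=\ia\beta(a,x)u(t,a,x)da, & t>0,\ x\in\Ob.
\end{cases}
\end{equation}
The unknown is the density of individuals of age $a$ at location $x$. The habitat $\Omega\subset\R^N$ is bounded, open and connected, the maximum age is $\hat a\in(0,\infty]$, and $D>0$. Individuals who jump out of $\Omega$ are lost. The next two assumptions are in force throughout.

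\begin{assumption}\label{AJ}
$J\in C(\R^N)$ is nonnegative with compact support, $J(0)>0$ and $\int_{\R^N}J=1$.
\end{assumption}

We write $\underline\beta(a)$ and $\overline\beta(a)$ for the minimum and maximum of $\beta(a,\cdot)$ on $\Ob$, and similarly for $\mu$. We put $\overline\pi(a)=\exp(-\int_0^a\overline\mu)$.

\begin{assumption}\label{Ab}
\begin{itemize}
\item[(i)] $\beta\in C(\Ob,L^\infty_+(0,\hat a))$ and $\mu\in C(\Ob,L^\infty_{\rm loc}[0,\hat a))$.
\item[(ii)] $\mu\ge\widetilde\mu$ for some constant $\widetilde\mu>0$.
\item[(iii)] Let $\omega=-\infty$ if $\hat a<\infty$ and $\omega=-\widetilde\mu$ if $\hat a=\infty$. There is $\varpi>\omega$ with
$$\ia\underline\beta(a)e^{-\varpi a}\overline\pi(a)da=1.$$
\end{itemize}
\end{assumption}

This is the setting of Ducrot, Kang and Ruan \cite{DKR}, whose statements we quote with the numbering of the arXiv version. For $\hat a=\infty$, condition (iii) is their Assumption 3.1. For $\hat a<\infty$ it says only that $\underline\beta\not\equiv0$, which they also use, in Proposition 3.6.

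Let $\alpha(x)$ be the growth rate of a population that stays at $x$, and let $\sigma_*=\max\alpha$. The main results of \cite{DKR}, Theorems 4.8 and 4.11, give a principal eigenvalue when $1/(\sigma_*-\alpha)$, or a related function $1/g$, is not integrable. The first requires bounded mortality, and the second requires $\beta$ to vanish near $\hat a$. Sufficient conditions for Neumann and multigroup problems are in Kang and Ruan \cite{KRN,KRM}. The two criteria do not cover the integrable case, which includes a nondegenerate maximum of $\alpha$ in dimension $N\ge3$. For that case \cite{DKR} gives an example of nonexistence.

More is known without age structure. Coville \cite{C10,C13} found the non-integrability criterion and constructed singular eigenmeasures. Shen and Xie \cite{SX1} showed that existence persists when the diffusion rate increases. Griette \cite{G} classified the eigenmeasures and identified a critical mutation rate. For homogeneous cooperative systems, Zhang and Zhao \cite{ZZ} characterize the existence of a continuous eigenfunction by a strict inequality between two spectral quantities. Roget \cite{R} obtained eigenmeasures in a model with age in which jumps occur only at birth.

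A second question concerns the kernel $\gamma^{-N}J(\cdot/\gamma)$ with rate $D\gamma^{-m}$, as $\gamma\to0$. The limit is computed in \cite[Theorem 5.7]{DKR} for $m<2$, symmetric $J$ and $C^2$ coefficients, assuming that the principal eigenvalue exists. Convergence to the local problem for $m=2$ is conjectured in \cite[Remark 5.8]{DKR}. Such convergence is known without age; see Berestycki, Coville and Vo \cite{BCV}, Shen and Xie \cite{SX2} and, with advection, Vo \cite{V}. Kang and Ruan \cite{KRA} obtained it with age when the birth law is also nonlocal in space, which supplies a compactness that \eqref{model} lacks.

We answer both questions. Theorem \ref{main} decides the existence of the principal eigenvalue for every $D$, in $C(\Ob)$ and in every $L^p(\Omega)$, without either of the extra hypotheses above. Theorem \ref{criteria} estimates the critical rate $D^*$, and Theorem \ref{onset} gives the order at which the eigenvalue separates from the rest of the spectrum. Theorem \ref{uniform} describes the limit $\gamma\to0$ uniformly in the diffusion rate. It proves the conjecture and also covers all $m\ge0$.

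Our method is to work with the next generation operator, which acts on functions of $x$ alone. Sorting parents by the number of jumps they have made splits it into a multiplication operator and an integral operator with a continuous, strictly positive kernel. In Roget's model such a splitting is built into the birth law. Once it is available, we use a weighted compact operator of the kind introduced in \cite{C13,G}. Here its kernel depends nonlinearly on both $D$ and the spectral parameter. For the local limit we prove that the next generation operators, although not compact, converge in operator norm to a compact operator.

Section 2 fixes the notation. Section 3 constructs $D^*$ and locates the spectral bound. Section 4 contains the existence theory and Section 5 the limits. Section 6 lists some remaining questions. The Appendix recalls the standard facts we use and proves a convergence lemma.

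\section{Notations}
Let $X$ be $C(\Ob)$ or $L^p(\Omega)$ with $1\le p<\infty$. We write $\Sp$, $r$ and $s$ for the spectrum, the spectral radius and the spectral bound. The notation $f\asymp f'$ means that $f/f'$ lies between two positive constants. As a measure on $\Ob$, $dx$ is Lebesgue measure restricted to $\Omega$. Approximation by partitions of unity in $x$ shows that $\beta$ and $\mu$ have representatives in $L^\infty((0,\hat a),C(\Ob))$ and $L^\infty_{\rm loc}([0,\hat a),C(\Ob))$. We always use these.

\subsection{Evolution Family With Diffusion}
Let $K\zeta=\int_\Omega J(\cdot-y)\zeta(y)dy$, and let $J_n(x,y)$ be the kernel of $K^n$. Since $J(0)>0$ and $\Omega$ is bounded and connected, $J_n>0$ on $\Ob^2$ for all large $n$. Put
$$k=r(K),\qquad \lambda^0=1-k.$$
By (F2) of the Appendix, $k>0$, and $K$ and its transpose have strictly positive eigenfunctions $\varphi,\varphi^*\in C(\Ob)$ for $k$. We normalize them by $\int_\Omega\varphi\varphi^*=1$. Applying $K^{n-1}$ to $J(\cdot-y)\le C\varphi$ gives $J_n\le C'k^n$.

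Let $\pi(\tau,a,x)=\exp(-\int_\tau^a\mu(t,x)dt)$, and let $\cU(\tau,a)$ be the evolution family of $\partial_aw=D(K-I)w-\mu w$. Iterating the variation of constants formula gives
\begin{equation}\label{dyson}
e^{Da}[\cU(0,a)\zeta](x)=\pi(0,a,x)\zeta(x)+\int_\Omega v_D(a,x,y)\zeta(y)dy,\qquad v_D=\sum_{n\ge1}D^nv^{(n)}.
\end{equation}
Here, with $x_0=y$, $x_n=x$, $t_0=0$ and $t_{n+1}=a$,
$$v^{(n)}(a,x,y)=\int_{0<t_1<\dots<t_n<a}\int_{\Omega^{n-1}}\prod_{i=1}^nJ(x_i-x_{i-1})\prod_{i=0}^n\pi(t_i,t_{i+1},x_i)\,dx_1\cdots dx_{n-1}\,dt.$$
Consequently
\begin{equation}\label{vn}
\overline\pi(a)\frac{a^n}{n!}J_n(x,y)\le v^{(n)}(a,x,y)\le e^{-\widetilde\mu a}\frac{a^n}{n!}J_n(x,y).
\end{equation}
Summing over $n$, and arguing in the same way from an initial age $\tau$, we obtain
\begin{equation}\label{Ubounds}
\overline\pi(a)e^{Da(K-I)}\le\cU(0,a)\le e^{-\widetilde\mu a}e^{Da(K-I)},\qquad
\|\cU(\tau,a)\|\le Ce^{-(\widetilde\mu+D\lambda^0)(a-\tau)}.
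\end{equation}
Formula \eqref{dyson} also defines $\cU(0,a)\fm$ for a finite measure $\fm$ on $\Ob$, the last term being read as a density. The bounds \eqref{Ubounds} remain valid for measures.

\subsection{The Operator $\cA$}
As in \cite{DKR}, the operator associated with \eqref{model} acts in $X\times L^1((0,\hat a),X)$ by
$$\cA(0,\phi)=\Big(-\phi(0)+\ia\beta(a,\cdot)\phi(a)da,\ \ -\partial_a\phi+D(K-I)\phi-\mu\phi\Big).$$
Its domain consists of the pairs $(0,\phi)$ with $\phi\in W^{1,1}_{\rm loc}([0,\hat a),X)$ such that $\phi$ and $\partial_a\phi+\mu\phi$ belong to $L^1((0,\hat a),X)$.

\begin{definition}
A \emph{principal eigenvalue} of $\cA$ is a real eigenvalue that has a nonnegative eigenfunction and exceeds the real part of every other eigenvalue. A finite measure $\fm\ge0$ on $\Ob$, $\fm\neq0$, is an \emph{eigenmeasure} for $\lambda\in\R$ if $\phi(a)=e^{-\lambda a}\cU(0,a)\fm$ has total mass integrable in $a$ and $\fm=\ia\beta(a,\cdot)\phi(a)da$.
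\end{definition}

If $\phi$ is a nonnegative eigenfunction, then $\phi(0)dx$ is an eigenmeasure.

\section{Preliminaries}
\subsection{The Next Generation Operator}
For $\sigma>\omega$ set
$$G_\sigma(x)=\ia\beta(a,x)e^{-\sigma a}\pi(0,a,x)da,\qquad g_\sigma=1-G_\sigma.$$
The functions $G$ and $\partial_\sigma G<0$ are jointly continuous, $G_\varpi\ge1$, and $G_\sigma\to0$ uniformly as $\sigma\to\infty$. Hence $G_{\alpha(x)}(x)=1$ defines a continuous function $\alpha\ge\varpi$. Put
$$\sigma_*=\max_{\Ob}\alpha,\qquad g=g_{\sigma_*},\qquad \Sigma=\{x\in\Ob:g(x)=0\}\neq\emptyset.$$
These objects do not depend on $D$ or $J$. We have $0\le g<1$, and the mean value theorem gives
\begin{equation}\label{galpha}
g\asymp\sigma_*-\alpha.
\end{equation}
In \cite{DKR}, $\sigma_*-D$ is denoted by $\alpha^{**}=s(\mathcal B_1+\mathcal C)$ and $g$ by $1-G_{\alpha^{**}}$.

For $\re\lambda>\omega-D\lambda^0$ define
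$$\cM_\lambda=\ia\beta(a,\cdot)e^{-\lambda a}\cU(0,a)da.$$
It is convenient to use $\sigma=\lambda+D$ and the set $\cO=\{(\sigma,D)\in\R\times[0,\infty):\sigma-Dk>\omega\}$. By \eqref{dyson},
\begin{equation}\label{split}
\cM_{\sigma-D}=G_\sigma+Q_{\sigma,D},
\end{equation}
where $Q_{\sigma,D}$ is the integral operator with kernel
$$q_{\sigma,D}(x,y)=\ia\beta(a,x)e^{-\sigma a}v_D(a,x,y)da.$$
By \eqref{vn}, $v_D+\partial_Dv_D\le C(1+a)e^{(Dk-\widetilde\mu)a}$, and $v_D$ and $\partial_Dv_D$ are strictly positive when $a,D>0$. Dominated convergence shows that $q$, $\partial_\sigma q$ and $\partial_Dq$ are continuous on $\cO\times\Ob^2$, and
\begin{equation}\label{signs}
q>0,\qquad\partial_Dq>0,\qquad\partial_\sigma q<0\qquad\text{when }D>0.
\end{equation}
Moreover $q\to0$ uniformly on $\Ob^2$ as $\sigma\to\infty$ or $D\to0$. Both terms of \eqref{split} are holomorphic in $\re\sigma>\omega+Dk$, and $Q_{\sigma,D}$ is compact on $X$. Finally, \eqref{Ubounds} and Assumption \ref{Ab}(iii) give
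\begin{equation}\label{sub}
\cM_{\varpi-D\lambda^0}\varphi\ge\varphi.
\end{equation}

\begin{lemma}\label{reduce}
Let $\re\lambda>\omega-D\lambda^0$.
\begin{itemize}
\item[(i)] $\lambda\in\Sp(\cA)$ if and only if $1\in\Sp(\cM_\lambda)$. The map $(0,\phi)\mapsto\phi(0)$ is an isomorphism from $\ker(\lambda-\cA)$ onto $\ker(I-\cM_\lambda)$.
\item[(ii)] $\Sp(\cM_\lambda)$ contains $G_{\lambda+D}(\Ob)$ and does not depend on $X$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) This is the computation of \cite[Proposition 3.6]{DKR}. Given $f\in L^1((0,\hat a),X)$, let $F(a)=\int_0^ae^{-\lambda(a-\tau)}\cU(\tau,a)f(\tau)d\tau$. The equation $(\lambda-\cA)(0,\phi)=(\zeta,f)$ is equivalent to
\begin{equation}\label{resolvent}
\phi(a)=e^{-\lambda a}\cU(0,a)\phi(0)+F(a),\qquad(I-\cM_\lambda)\phi(0)=\zeta+\ia\beta(a,\cdot)F(a)da.
\end{equation}
By \eqref{Ubounds}, the first formula gives an element of the domain for every $\phi(0)\in X$. Both claims follow.

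(ii) Write $\cM_\lambda=G+Q$. If $z=G(x_0)$, take unit vectors $f_n\in X$ with disjoint supports shrinking to $x_0$. Then $(z-G)f_n\to0$. If $z-\cM_\lambda$ were invertible, the sequence $f_n=(z-\cM_\lambda)^{-1}[(z-G)f_n-Qf_n]$ would have a convergent subsequence, which is impossible. If $z\notin G(\Ob)$, then $z-\cM_\lambda$ is Fredholm of index zero. Each element of its kernel satisfies $\zeta=Q\zeta/(z-G)\in C(\Ob)$, so the kernel is the same for every $X$.
\end{proof}

\subsection{The Critical Diffusion Rate}
Call $(\sigma,D)\in\cO$ \emph{admissible} if $D>0$, $\sigma\ge\sigma_*$ and $1/g_\sigma\in L^1(\Omega)$, with the convention $1/0=\infty$. The last condition is automatic for $\sigma>\sigma_*$. For admissible pairs define, on $C(\Ob)$,
$$T_{\sigma,D}f=Q_{\sigma,D}(f/g_\sigma),\qquad\rho(\sigma,D)=r(T_{\sigma,D}).$$
This operator is compact and strongly positive. So is the operator built in the same way from the transposed kernel. Let $h,h^*\in C(\Ob)$ be their strictly positive eigenfunctions, and put
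$$\eta=h/g_\sigma,\qquad\eta^*=h^*/g_\sigma.$$
Evaluating $\iint\eta^*(x)q(x,y)\eta(y)$ in the two possible orders shows that the two eigenvalues agree. Hence, for every finite complex measure $\fm$ on $\Ob$,
\begin{equation}\label{dual}
Q\eta=\rho g_\sigma\eta,\qquad\int_\Omega\eta^*\,Q\fm\,dx=\rho\int_{\Ob}h^*d\fm,
\end{equation}
where $Q\fm$ is the continuous function $\int q(\cdot,y)\fm(dy)$.

\begin{lemma}\label{rho}
On the set of admissible pairs, $\rho$ is continuous, strictly decreasing in $\sigma$ and strictly increasing in $D$. It satisfies
\begin{equation}\label{rhobounds}
\min q_{\sigma,D}\int_\Omega\frac{dx}{g_\sigma}\le\rho(\sigma,D)\le\max q_{\sigma,D}\int_\Omega\frac{dx}{g_\sigma}.
\end{equation}
For $\sigma>\sigma_*$, the numbers $\rho(\sigma,D)-1$ and $r(\cM_{\sigma-D})-1$ have the same sign.
\end{lemma}
\begin{proof}
By dominated convergence $T_{\sigma,D}$ is norm continuous, so $\rho$ is continuous by (F3). By \eqref{signs} and the compactness of $\Ob^2$, increasing $D$ or decreasing $\sigma$ multiplies the kernel of $T$ by at least a constant greater than $1$. This gives strict monotonicity. Testing with the constant function in (F1) gives \eqref{rhobounds}. For $\sigma>\sigma_*$, both $\eta$ and $g_\sigma$ are continuous and strictly positive, and $\cM_{\sigma-D}\eta=\eta+(\rho-1)g_\sigma\eta$. The last claim follows from (F1).
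\end{proof}

Let $D_0=(\sigma_*-\varpi)/k$. Then $(\sigma_*,D)\in\cO$ for $0\le D\le D_0$.

\begin{proposition}\label{Dstar}
If $1/g\in L^1(\Omega)$, the equation
\begin{equation}\label{defD}
\rho(\sigma_*,D^*)=1
\end{equation}
has exactly one solution $D^*$, and $0<D^*<D_0$.
\end{proposition}
\begin{proof}
We have $D_0>0$, since otherwise $\alpha\equiv\sigma_*$ and $g\equiv0$. For $D=D_0$, inequality \eqref{sub} reads $Q_{\sigma_*,D_0}\varphi\ge g\varphi$, and it is strict near $\Sigma$. Multiplying by $\eta^*$ and using \eqref{dual} gives $\rho(\sigma_*,D_0)>1$. By \eqref{rhobounds}, $\rho(\sigma_*,D)\to0$ as $D\to0$. Lemma \ref{rho} completes the proof.
\end{proof}

\begin{definition}
The \emph{critical diffusion rate} $D^*$ is given by \eqref{defD} if $1/g\in L^1(\Omega)$. Otherwise $D^*=0$.
\end{definition}

\subsection{Characterization of $s(\cA)$}
\begin{proposition}\label{sA}
For every $X$ we have $s(\cA)=\sigma_D-D$, where $\sigma_D=\sigma_*$ if $D\le D^*$, and $\sigma_D$ is the unique root $\sigma>\sigma_*$ of $\rho(\sigma,D)=1$ if $D>D^*$. Moreover $(\sigma_D,D)$ is admissible, and for real $\lambda>\omega-D\lambda^0$,
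\begin{equation}\label{char}
r(\cM_\lambda)<1\iff\lambda>s(\cA).
\end{equation}
On $(D^*,\infty)$ the function $\sigma_D$ is continuous and strictly increasing, and $\sigma_D\to\sigma_*$ as $D\downarrow D^*$.
\end{proposition}
\begin{proof}
Let $D>D^*$. We first find $\sigma>\sigma_*$ with $\rho(\sigma,D)\ge1$. If $D>D_0$, then $\sigma=\varpi+Dk$ works, by \eqref{sub} and Lemma \ref{rho}. If $D\le D_0$, let $\sigma\downarrow\sigma_*$. When $1/g$ is integrable, $\rho(\sigma,D)\to\rho(\sigma_*,D)>1$. When it is not, $\rho(\sigma,D)\to\infty$ by \eqref{rhobounds} and monotone convergence. Since $\rho\to0$ as $\sigma\to\infty$, the root $\sigma_D$ exists and is unique.

For every $D>0$ we now have $1\in\Sp(\cM_{\sigma_D-D})$. If $D>D^*$, this is because $\eta$ is a fixed point. If $D\le D^*$, it follows from Lemma \ref{reduce}(ii). In both cases $\rho(\sigma,D)<1$ for $\sigma>\sigma_D$. Since $|\cM_\lambda\zeta|\le\cM_{\re\lambda}|\zeta|$, we get $r(\cM_\lambda)<1$ whenever $\re\lambda>\sigma_D-D$. Lemma \ref{reduce}(i) gives $s(\cA)=\sigma_D-D$. Then \eqref{char} follows because $r(\cM_\lambda)$ is nonincreasing.

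Continuity and strict monotonicity of $\sigma_D$ follow from those of $\rho$. Finally, for each $\sigma>\sigma_*$ we have $\lim_{D\downarrow D^*}\rho(\sigma,D)<1$. Hence $\sigma_D<\sigma$ for $D$ close to $D^*$.
\end{proof}

\section{Principal Spectral Theory}
\subsection{Principal Eigenvalue}
In the following theorem, $Q$, $T$ and $\eta$ are taken at $(\sigma_D,D)$, and
$$\phi(a)=e^{-s(\cA)a}\cU(0,a)\eta.$$

\begin{theorem}[Existence and nonexistence]\label{main}
Let $X=C(\Ob)$ or $X=L^p(\Omega)$, $1\le p<\infty$.
\begin{itemize}
\item[(i)] If $D>D^*$, then $s(\cA)>\sigma_*-D$ and $s(\cA)$ is the principal eigenvalue of $\cA$. It is algebraically simple and isolated in $\Sp(\cA)$. Its eigenfunction $\phi$ is continuous and strictly positive on $[0,\hat a)\times\Ob$.
\item[(ii)] If $D=D^*>0$, then $s(\cA)=\sigma_*-D$ is not isolated in $\Sp(\cA)$. It is an eigenvalue if and only if $X=L^p(\Omega)$ and $1/g\in L^p(\Omega)$. In particular it is always an eigenvalue for $L^1(\Omega)$, and never for $C(\Ob)$. When it is an eigenvalue, it is principal and algebraically simple, with eigenfunction $\phi$, and $\phi(0)\asymp1/g$.
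\item[(iii)] If $0<D<D^*$, then $s(\cA)=\sigma_*-D$ is neither an eigenvalue nor isolated in $\Sp(\cA)$.
\item[(iv)] No $\lambda\ne s(\cA)$ has an eigenmeasure, and hence none has a nonnegative eigenfunction. If $D\ge D^*$, the eigenmeasures for $s(\cA)$ are the positive multiples of $\eta\,dx$. If $D<D^*$, they are exactly the measures
\begin{equation}\label{measures}
\fm=\nu+\frac{(I-T)^{-1}Q\nu}{g}\,dx,
\end{equation}
where $\nu\neq0$ is any finite nonnegative measure carried by the $dx$-null set $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
The value of $s=s(\cA)$ is given by Proposition \ref{sA}.

\textbf{First step: eigenmeasures.} Let $\fm$ be an eigenmeasure for $\lambda$, and put $\sigma=\lambda+D$. Integrate $\varphi^*$ against both sides of the birth law and use the lower bound in \eqref{Ubounds}. This gives
$$1\ge\ia\underline\beta(a)e^{-(\sigma-Dk)a}\overline\pi(a)da.$$
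Thus $\sigma-Dk\ge\varpi$, and $(\sigma,D)\in\cO$. By \eqref{split} the birth law becomes
\begin{equation}\label{meq}
g_\sigma\fm=f\,dx,\qquad f=Q_{\sigma,D}\fm,
\end{equation}
and $f$ is continuous and strictly positive on $\Ob$.

The right side of \eqref{meq} gives positive mass to every nonempty relatively open subset of $\Ob$. Hence $g_\sigma\ge0$, that is, $\sigma\ge\sigma_*$. The left side vanishes on $Z=\{g_\sigma=0\}$, so $Z$ is $dx$-null. With $\nu=\fm|_Z$ we obtain
$$\fm=\nu+(f/g_\sigma)dx,\qquad f=Q_{\sigma,D}\nu+T_{\sigma,D}f.$$
Here $(\sigma,D)$ is admissible, because $\fm$ is finite and $\min f>0$. Now \eqref{dual}, taken at $(\sigma,D)$, gives
$$(1-\rho)\int_\Omega\eta^*f\,dx=\rho\int_Zh^*d\nu.$$

Suppose $\nu=0$. Then $\rho(\sigma,D)=1$. By Lemma \ref{rho} and Propositions \ref{Dstar} and \ref{sA}, this forces $D\ge D^*$ and $\sigma=\sigma_D$. By (F2), $f$ is a multiple of $h$.

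Suppose $\nu\ne0$. Then $Z\neq\emptyset$, so $\sigma=\sigma_*$ and $Z=\Sigma$. Also $\rho(\sigma_*,D)<1$, so $D<D^*$ and $f=(I-T)^{-1}Q\nu$.

Conversely, the measures listed in (iv) are finite and nonnegative, and they satisfy \eqref{meq}. Integrability in $a$ follows from \eqref{Ubounds}. This proves (iv).

\textbf{Second step: eigenvalues with real part $s$.} From now on all objects are taken at $(\sigma_D,D)$. Let $t\in\R$ and $0\ne\zeta\in X$ satisfy $\zeta=\cM_{s+it}\zeta$. Then $|\zeta|\le\cM_s|\zeta|$, that is, $g_{\sigma_D}|\zeta|\le Q|\zeta|$. Multiplying by $\eta^*$ and using \eqref{dual} gives
$$\int_\Omega h^*|\zeta|\le\rho\int_\Omega h^*|\zeta|.$$
If $D<D^*$, then $\rho<1$ and this is impossible. If $D\ge D^*$, then $\rho=1$, so $|\zeta|=\cM_s|\zeta|$ almost everywhere. By the first step, $|\zeta|$ is a positive multiple of $\eta$.

For almost every $x$, equality must then hold in the triangle inequality for
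$$\ia\!\!\int_\Omega\beta(a,x)e^{-\sigma_Da}v_D(a,x,y)\,e^{-ita}\zeta(y)\,dy\,da.$$
Since $v_D>0$, the argument of $e^{-ita}\zeta(y)$ is constant almost everywhere on $\{\underline\beta>0\}\times\Omega$. The set $\{\underline\beta>0\}$ has positive measure. Hence $t=0$ and $\zeta\in\mathbb C\eta$.

By Lemma \ref{reduce}, $s$ is therefore an eigenvalue exactly when $D\ge D^*$ and $\eta\in X$. In that case it is principal, and its eigenspace is spanned by $(0,\phi)$. If $D>D^*$, then $\eta$ is continuous and strictly positive, and so is $\phi$, by \eqref{dyson}. If $D=D^*$, then $\eta\asymp1/g$, which is essentially unbounded near $\Sigma$.

\textbf{Third step: algebraic simplicity.} Suppose $D\ge D^*$ and $(s-\cA)(0,\psi)=(0,\phi)$. In \eqref{resolvent} we have $F(a)=a\phi(a)$, so
$$g_{\sigma_D}\psi(0)-Q\psi(0)=\ia a\beta(a,\cdot)\phi(a)da>0\quad\text{a.e. in }\Omega.$$
By \eqref{dual} with $\rho=1$, the product of the left side with $\eta^*$ is integrable and has integral zero. This is a contradiction.

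\textbf{Fourth step: isolation.} Let $D>D^*$. For complex $z$ in a small disc around $\sigma_D$, the function $g_z$ has no zero and $I-\cM_{z-D}=g_z(I-g_z^{-1}Q_{z,D})$. This operator is invertible for real $z>\sigma_D$. By (F4), $s$ is isolated.

Let $D\le D^*$. Then $g\not\equiv0$, so $\alpha(\Ob)$ is a nondegenerate interval with right endpoint $\sigma_*$. Thus $1\in G_\sigma(\Ob)$ for all $\sigma$ slightly below $\sigma_*$. By Lemma \ref{reduce}, $\sigma-D\in\Sp(\cA)$ for these $\sigma$.
\end{proof}

\begin{remark}
The abstract sufficient condition $s(\cA)>s(\mathcal B_1+\mathcal C)$ of \cite[Theorem 4.1]{DKR} is thus equivalent to $D>D^*$. It is necessary for existence when $X=C(\Ob)$. By (ii), it is not necessary when $X=L^1(\Omega)$.
\end{remark}

\subsection{Criteria}
We next estimate $D^*$ in a way that separates the roles of age and space. Define
$$c_1=\sup\Big\{c>0:\ia\overline\beta(a)e^{-(\sigma_*+\widetilde\mu)a}(e^{ca}-1)da<1\Big\},\qquad
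c_2=\Big(\ia a\underline\beta(a)e^{-\sigma_*a}\overline\pi(a)da\Big)^{-1}.$$
Since $\sigma_*>\omega$, both constants are positive and finite. They do not depend on $J$.

\begin{theorem}\label{criteria}
For each $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cA$ has a principal eigenvalue for every $D>0$;
\item[(b)] $1/g\notin L^1(\Omega)$;
\item[(c)] $1/(\sigma_*-\alpha)\notin L^1(\Omega)$.
\end{itemize}
If they fail, let $R$ be the spectral radius of $f\mapsto K(f/g)$ on $C(\Ob)$. Then
\begin{equation}\label{twosided}
\frac{c_1}{R}\le D^*\le\frac{c_2}{R},
\end{equation}
and for every measurable $E\subset\Omega$ of positive measure,
\begin{equation}\label{Rbounds}
\inf_{x\in E}\int_E\frac{J(x-y)}{g(y)}dy\le R\le\max_{x\in\Ob}\int_\Omega\frac{J(x-y)}{g(y)}dy.
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, (a) means $D^*=0$, which is (b). By \eqref{galpha}, (b) and (c) are equivalent.

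Let $1/g\in L^1(\Omega)$. The operator $f\mapsto K(f/g)$ is compact, and it dominates $K$ because $g<1$. By (F2) there is a strictly positive $u\in C(\Ob)$ with $K(u/g)=Ru$. Taking in this identity the infimum over $E$, or the maximum over $\Ob$, gives \eqref{Rbounds}. Also $Ku\le Ru$, so $K^n(u/g)\le R^nu$ for all $n\ge1$. We use the lower bound in \eqref{vn} for $n=1$ and the upper bound for all $n$. This gives
$$\frac{D^*R}{c_2}\,u\le T_{\sigma_*,D^*}u\le\Big(\ia\overline\beta(a)e^{-(\sigma_*+\widetilde\mu)a}(e^{D^*Ra}-1)da\Big)u.$$
Since $r(T_{\sigma_*,D^*})=1$, (F1) yields \eqref{twosided}.
\end{proof}

\begin{corollary}\label{smallrange}
Let $D^*_\gamma$ be the critical rate for the kernel $J_\gamma=\gamma^{-N}J(\cdot/\gamma)$. Then $D^*_\gamma\to0$ as $\gamma\to0$.
\end{corollary}
\begin{proof}
We may assume $1/g\in L^1(\Omega)$. Let $J\ge c_0>0$ on $B(0,2\delta)$. Given $\eps>0$, choose $x_0\in\Omega$ with $g(x_0)<\eps$. For small $\gamma$, \eqref{Rbounds} with $E=B(x_0,\gamma\delta)$ gives $R\ge c_0|B(0,\delta)|/\eps$. Now use \eqref{twosided}.
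\end{proof}

\subsection{Behavior Near the Critical Rate}
\begin{theorem}\label{onset}
Let $D^*>0$, and put $\eps=s(\cA)-(\sigma_*-D)$ for $D>D^*$. Then
\begin{equation}\label{law}
D-D^*\asymp\eps\int_\Omega\frac{dx}{g(x)(g(x)+\eps)}\qquad\text{as }D\downarrow D^*.
\end{equation}
In particular, $D\mapsto s(\cA)$ is differentiable at $D^*$ if and only if $1/g\notin L^2(\Omega)$.
\end{theorem}
\begin{proof}
By Proposition \ref{sA}, $\eps=\sigma_D-\sigma_*\to0$. Take $\eta^*$ at $(\sigma_*,D^*)$, so that $\eta^*\asymp1/g$. Take $\eta$ at $(\sigma_D,D)$, with $\int_\Omega\eta=1$. Then $g_{\sigma_D}\eta=Q_{\sigma_D,D}\eta\asymp1$ and $g_{\sigma_D}-g\asymp\eps$, uniformly on $\Ob$. Hence $\eta\asymp1/(g+\eps)$. The two identities in \eqref{dual} give
$$\int_\Omega\eta^*(g_{\sigma_D}-g)\eta+\int_\Omega\eta^*(Q_{\sigma_*,D^*}-Q_{\sigma_D,D^*})\eta=\int_\Omega\eta^*(Q_{\sigma_D,D}-Q_{\sigma_D,D^*})\eta.$$
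The first term is comparable to the right side of \eqref{law}. By \eqref{signs} and the mean value theorem, the second is comparable to $\eps$ and the third to $D-D^*$. Since $g<1$, the second is at most a constant times the first. This proves \eqref{law}. It follows that $\eps/(D-D^*)\to0$ exactly when $\int_\Omega g^{-2}=\infty$. As $\sigma_D$ is constant for $D\le D^*$, this is the last claim.
\end{proof}

Suppose, for example, that $g\asymp|x-x_0|^2$ with $x_0\in\Omega$. Then $D^*>0$ exactly when $N\ge3$, and \eqref{law} gives
$$\eps\asymp(D-D^*)^2\ \ (N=3),\qquad\eps\asymp\frac{D-D^*}{|\log(D-D^*)|}\ \ (N=4),\qquad\eps\asymp D-D^*\ \ (N\ge5).$$
Klaus and Simon \cite{KS} found the same orders at coupling thresholds of Schr\"odinger operators.

\subsection{An Example}
Take the data of \cite[Theorem 4.14]{DKR}: $\hat a=\infty$, $\mu$ constant, $\beta=\beta(x)>0$ on $\Ob$, and $J(x-y)=j$ for all $x,y\in\Omega$. With $b=\max\beta$ we have $\sigma_*=b-\mu$ and $g=1-\beta/b$. For $Dj|\Omega|<b$,
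$$q_{\sigma_*,D}(x,y)=\frac{Dj\beta(x)}{b(b-Dj|\Omega|)}.$$
The operator $T$ has rank one, and \eqref{defD} gives
$$D^*=\Big(j\int_\Omega\frac{dx}{b-\beta(x)}\Big)^{-1}.$$
The nonexistence result in \cite{DKR} is the case $D=1<D^*$.

\section{Limiting Properties}
In this section operators act on $L^2(\Omega)$ unless stated otherwise. By Proposition \ref{sA}, this choice does not affect $s(\cA)$. No principal eigenvalue is assumed to exist.

\subsection{A Key Lemma}
Let $\mathcal S$ be the class of bounded, norm continuous families $(S(t))_{t>0}$ of positive operators with two properties: $S(t+t')=S(t)S(t')$, and there is $e_S\ge0$, $e_S\ne0$, with $S(t)e_S=e_S$ for all $t$. Put $\mu^\sharp=\overline\mu-\mu\ge0$. For $S\in\mathcal S$ and $\theta>\omega$ define
\begin{align*}
W(a)&=\overline\pi(a)\Big[S(a)+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<a}S(a-t_n)\mu^\sharp(t_n)S(t_n-t_{n-1})\cdots\mu^\sharp(t_1)S(t_1)\,dt\Big],\\
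\cN_\theta&=\ia\beta(a,\cdot)e^{-\theta a}W(a)da.
\end{align*}
If $S$ is a $C_0$-semigroup with generator $Y$, then $W$ is the mild solution operator of $\partial_aw=Yw-\mu w$. Since $0\le\mu^\sharp\le\overline\mu-\widetilde\mu$, we always have
\begin{equation}\label{Wbounds}
\overline\pi(a)S(a)\le W(a)\le e^{-\widetilde\mu a}S(a).
\end{equation}

\begin{lemma}\label{key}
\begin{itemize}
\item[(i)] For $S\in\mathcal S$ there is a number $\Theta[S]\ge\varpi$ such that $r(\cN_\theta)-1$ has the sign of $\Theta[S]-\theta$ for all $\theta>\omega$.
\item[(ii)] Let $S_j,S\in\mathcal S$ with $\sup_{j,t}\|S_j(t)\|<\infty$. Suppose that, for each $t>0$, $S(t)$ is compact and $\|S_j(t)-S(t)\|\to0$. Then $\Theta[S_j]\to\Theta[S]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We use Kingman's convexity argument, which also underlies \cite[Claim 3.7]{DKR}. For $f,f'\ge0$, the function $\theta\mapsto\langle\cN_\theta^nf,f'\rangle$ is the Laplace transform of a nonnegative measure, so it is log-convex. Take the supremum over unit vectors $f,f'\ge0$, take $n$th roots, and let $n\to\infty$. This shows that $r(\cN_\theta)$ is convex. It is also nonincreasing and tends to $0$ as $\theta\to\infty$. Hence it is continuous, and strictly decreasing wherever it is positive. Finally $\cN_\varpi e_S\ge e_S$ by \eqref{Wbounds}, so $r(\cN_\varpi)\ge1$.

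(ii) The $n$th term of the series for $W_j(a)$ converges in norm, by dominated convergence. It is bounded by $C^{n+1}(\int_0^a\overline\mu)^n/n!$. Thus $\|W_j(a)-W(a)\|\to0$ for $0<a<\hat a$. By \eqref{Wbounds}, $\|W_j(a)\|\le Ce^{-\widetilde\mu a}$. Therefore $\cN_{\theta,j}\to\cN_\theta$ in norm for every $\theta>\omega$. The limit is built from compact operators by Bochner integrals and a norm convergent sum, so it is compact. By (F3), $r(\cN_{\theta,j})\to r(\cN_\theta)$. Apply this on each side of $\Theta[S]$ and use (i).
\end{proof}

Two cases can be computed. For $S(t)=e^{Dt(K-k)}$ we have $\cN_\theta=\cM_{\theta-D\lambda^0}$, so \eqref{char} gives
\begin{equation}\label{ThetaK}
\Theta[S]=s(\cA)+D\lambda^0.
\end{equation}
Next let $S(t)\equiv P=\langle\cdot,f^*\rangle f$, where $f,f^*\ge0$ and $w=ff^*$ has integral $1$. Put
$$\beta_w(a)=\int_\Omega\beta(a,x)w(x)dx,\qquad\mu_w(a)=\int_\Omega\mu(a,x)w(x)dx.$$
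Then $W(a)=\exp(-\int_0^a\mu_w)P$ and $\cN_\theta$ has rank one. Hence $\Theta[S]$ is the root $\theta_w$ of
\begin{equation}\label{EL}
\ia\beta_w(a)\exp\Big(-\theta_wa-\int_0^a\mu_w\Big)da=1.
\end{equation}

\subsection{Without Kernel Scaling}
Theorem 5.3 of \cite{DKR} shows that the principal eigenvalue tends to $-\infty$ as $D\to\infty$. We obtain its expansion up to $o(1)$.

\begin{theorem}\label{largeD}
As $D\to0$, $s(\cA)\to\sigma_*$. As $D\to\infty$, $s(\cA)$ is eventually the principal eigenvalue, and
$$s(\cA)=-D\lambda^0+\theta_{\varphi\varphi^*}+o(1).$$
\end{theorem}
\begin{proof}
The first limit is contained in Proposition \ref{sA}, and existence follows from Theorem \ref{main}. Since $K$ maps $L^2(\Omega)$ into $C(\Ob)$, its nonzero eigenvalues and their multiplicities are the same in both spaces. By (F2), $e^{t(K-k)}\to\langle\cdot,\varphi^*\rangle\varphi$ in norm as $t\to\infty$. Now apply Lemma \ref{key}(ii) with \eqref{ThetaK} and \eqref{EL}.
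\end{proof}

\subsection{With Kernel Scaling}
Write $K_\gamma$, $\lambda^0_\gamma$ and $s(\gamma,D)$ for $K$, $\lambda^0$ and $s(\cA)$ when the kernel is $J_\gamma=\gamma^{-N}J(\cdot/\gamma)$ and the rate is $D$.

\begin{assumption}\label{centered}
The kernel is centered: $\int_{\R^N}zJ(z)dz=0$.
\end{assumption}

The matrix $\mathsf A=\frac12\int zz^{\mathsf T}J(z)dz$ is positive definite. Let $L_0$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $\int\mathsf A\nabla u\cdot\nabla\overline v$ on
$$\mathcal V=\{u\in H^1(\R^N):u=0\text{ a.e. outside }\Omega\}.$$
If $\partial\Omega$ is Lipschitz, then $\mathcal V=H^1_0(\Omega)$, and $L_0=-\nabla\cdot\mathsf A\nabla$ with the usual Dirichlet condition. For radial $J$ this is a multiple of $-\Delta$.

For any $\Omega$, the operator $L_0$ has compact resolvent and its first eigenvalue $\ell_0$ is positive. If $u$ is a real first eigenfunction, then so is $|u|$, which is strictly positive in $\Omega$ by the strong maximum principle. Hence $\ell_0$ is simple. Let $\varphi_0>0$ be its eigenfunction, with $\|\varphi_0\|_2=1$. Set
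$$L_\gamma=\gamma^{-2}(I-K_\gamma),\quad\ell_\gamma=\gamma^{-2}\lambda^0_\gamma\quad(\gamma>0),\qquad E_\gamma(t)=e^{-t(L_\gamma-\ell_\gamma)}\quad(\gamma\ge0),$$
and $E_0(\infty)=\langle\cdot,\varphi_0\rangle\varphi_0$. The following lemma is proved in the Appendix.

\begin{lemma}\label{conv}
Let Assumption \ref{centered} hold. Then $\ell_\gamma\to\ell_0$ as $\gamma\to0$, and $\|E_\gamma(t)\|$ is bounded uniformly for $t\ge0$ and small $\gamma$. If $\gamma_j\to0$ and $t_j\to t\in(0,\infty]$, then $\|E_{\gamma_j}(t_j)-E_0(t)\|\to0$.
\end{lemma}

The local eigenvalue problem with diffusivity $\kappa\in(0,\infty)$ is
\begin{equation}\label{local}
\partial_a\phi=-\kappa L_0\phi-\mu\phi-\lambda\phi,\qquad\phi(0)=\ia\beta(a,\cdot)\phi(a)da,
\end{equation}
where the first equation is understood in the mild sense. Take $S(t)=E_0(\kappa t)$. For $\re\lambda+\kappa\ell_0>\omega$, problem \eqref{local} reduces to $\phi(0)=\cN_{\lambda+\kappa\ell_0}\phi(0)$, and this operator is compact. By Lemma \ref{key}(i) and (F2), the number
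$$\Lambda(\kappa)=\Theta[S]-\kappa\ell_0$$
is an eigenvalue of \eqref{local} with a nonnegative eigenfunction, and no eigenvalue has a larger real part. This is the principal eigenvalue of the local model. Its dependence on diffusion and advection is studied by Kang, Peng and Zhou \cite{KPZ}.

\begin{theorem}[Uniform local limit]\label{uniform}
Let Assumption \ref{centered} hold. Define
$$\Phi(0)=\sigma_*,\qquad\Phi(\kappa)=\Lambda(\kappa)+\kappa\ell_0\quad(0<\kappa<\infty),\qquad\Phi(\infty)=\theta_{\varphi_0^2}.$$
Then $\Phi$ is continuous on $[0,\infty]$, and
\begin{equation}\label{unif}
\lim_{\gamma\to0}\ \sup_{D>0}\ \big|s(\gamma,D)+D\lambda^0_\gamma-\Phi(D\gamma^2)\big|=0.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to show that
\begin{equation}\label{seq}
s(\gamma_j,D_j)+D_j\lambda^0_{\gamma_j}\to\Phi(\kappa)\quad\text{whenever }\gamma_j\to0\text{ and }\kappa_j:=D_j\gamma_j^2\to\kappa\in[0,\infty].
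\end{equation}
Indeed, a diagonal argument then gives the continuity of $\Phi$, and the compactness of $[0,\infty]$ gives \eqref{unif}.

\textbf{Case $0<\kappa\le\infty$.} The semigroup in \eqref{ThetaK} is $S_j(t)=E_{\gamma_j}(\kappa_jt)$. By Lemma \ref{conv}, it is uniformly bounded and converges in norm, for each $t>0$, to the compact operator $E_0(\kappa t)$. Lemma \ref{key}(ii) gives \eqref{seq}.

\textbf{Case $\kappa=0$.} Now $D_j\lambda^0_{\gamma_j}=\kappa_j\ell_{\gamma_j}\to0$, so we must show that $s_j:=s(\gamma_j,D_j)\to\sigma_*$. Below, $\cU$ and $\cM$ correspond to $(\gamma_j,D_j)$.

For the lower bound, fix $\omega<\lambda<\lambda'<\sigma_*$. There is $x_0\in\Omega$ with $G_{\lambda'}(x_0)>1$. Truncating in age and using Assumption \ref{Ab}(i), we find $a_1<\hat a$ and a ball $B\subset\Omega$ around $x_0$ such that
$$\int_0^{a_1}\beta_B(a)e^{-\lambda'a}\pi_B(a)da>1,\qquad\beta_B=\inf_B\beta,\quad\pi_B(a)=\exp\Big(-\int_0^a\sup_B\mu\Big).$$
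Let $(k_j,\psi_j)$ be the principal eigenpair of the operator with kernel $J_{\gamma_j}$ on $B$, and extend $\psi_j$ by zero. Lemma \ref{conv}, applied to $B$, gives $D_j(1-k_j)=O(\kappa_j)\to0$. Restricting all spatial integrals in \eqref{dyson} to $B$, we get
$$\cU(0,a)\psi_j\ge\pi_B(a)e^{-D_j(1-k_j)a}\psi_j.$$
Hence $\cM_\lambda\psi_j\ge\psi_j$ for large $j$. By (F1) and \eqref{char}, $s_j\ge\lambda$.

For the upper bound, fix $\lambda>\sigma_*$ and $\eps>0$ with $\lambda-3\eps>\sigma_*$. Choose $a_1<\hat a$ such that
\begin{equation}\label{tail}
\max_{\Ob}G_{\lambda-3\eps}+\int_{a_1}^{\hat a}\overline\beta(a)e^{-(\lambda+\widetilde\mu)a}da<1.
\end{equation}
A fine finite partition of unity on $\Ob$, with $\chi_i\in C_c^\infty(\R^N)$, gives a function $\mu_\eps(a,x)=\sum_i\chi_i(x)\mu(a,x_i)$ with $|\mu_\eps-\mu|\le\eps$ on $(0,a_1)\times\Ob$. Let
$$w(a,x)=\exp\Big(2\eps a-\int_0^a\mu_\eps(t,x)dt\Big).$$
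On $[0,a_1]\times\R^N$ this function has a positive lower bound and bounded second derivatives in $x$. By Taylor's formula and Assumption \ref{centered}, for large $j$,
$$D_j(K_{\gamma_j}-I)w\le D_j(J_{\gamma_j}*w-w)\le C_\eps\kappa_jw\le\eps w.$$
Thus $\partial_aw\ge(\eps-\mu)w\ge D_j(K_{\gamma_j}-I)w-\mu w$. By comparison,
$$\cU(0,a)1\le w(a,\cdot)\le e^{3\eps a}\pi(0,a,\cdot)\qquad\text{for }a\le a_1.$$
For all $a$ we also have $\cU(0,a)1\le e^{-\widetilde\mu a}$, because $K_{\gamma_j}1\le1$. So \eqref{tail} gives $\max_{\Ob}\cM_\lambda1<1$. By (F1) in $C(\Ob)$ and \eqref{char}, $s_j<\lambda$.
\end{proof}

\begin{corollary}\label{allm}
Let Assumption \ref{centered} hold, fix $D>0$ and $m\ge0$, and put $s_\gamma=s(\gamma,D\gamma^{-m})$. For all small $\gamma$, $s_\gamma$ is an algebraically simple principal eigenvalue in every $X$. As $\gamma\to0$:
\begin{itemize}
\item[(i)] if $m<2$, then $s_\gamma\to\sigma_*$;
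\item[(ii)] if $m=2$, then $s_\gamma\to\Lambda(D)$;
\item[(iii)] if $m>2$, then $s_\gamma=-D\gamma^{-m}\lambda^0_\gamma+\theta_{\varphi_0^2}+o(1)$, and in particular $\gamma^{m-2}s_\gamma\to-D\ell_0$.
\end{itemize}
\end{corollary}
\begin{proof}
The first claim follows from Corollary \ref{smallrange} and Theorem \ref{main}(i). For the limits, apply \eqref{unif} with rate $D\gamma^{-m}$, and use $D\gamma^{-m}\lambda^0_\gamma=D\gamma^{2-m}\ell_\gamma$ and $\ell_\gamma\to\ell_0$.
\end{proof}

Part (ii) is the conjecture of \cite[Remark 5.8]{DKR}. Part (i) extends \cite[Theorem 5.7(ii)]{DKR} to centered kernels. It also removes the hypotheses made there on $C^2$ regularity, on the support of $\beta$ and on the existence of the eigenvalue.

\begin{remark}
Centering is necessary for (ii), and for (i) when $m>0$. If $J$ is not centered, there is $\xi$ with $c:=\int J(z)e^{-\xi\cdot z}dz<1$. Testing $K_\gamma$ with $e^{\xi\cdot x/\gamma}$ gives $\lambda^0_\gamma\ge1-c$. Testing $\cM_\lambda$ with $\varphi$ and using \eqref{Ubounds} gives $s(\cA)+D\lambda^0\le\|\overline\beta\|_\infty$ for every kernel and rate. Hence $s_\gamma\to-\infty$ for every $m>0$.
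\end{remark}

\section{Discussions}
The rate $D^*$ separates two kinds of self-reproducing profile. Above it, the profile is unique up to a factor and continuous. Below it, every profile keeps a positive fraction of its newborns on the set $\Sigma$ of best sites. The spectral bound then equals $\sigma_*-D$, the value it would have if every jump were fatal.

Our results are spectral. We have not determined the long time behavior of normalized solutions of \eqref{model} when $D\le D^*$. In particular, we do not know which of the measures \eqref{measures} is selected when $\Sigma$ has several points. Theorem \ref{uniform} also gives no rate of convergence. A rate would presumably require some regularity of $\partial\Omega$ and of the coefficients.

\appendix
\section{Appendix}
\subsection{Positive and Compact Operators}
We use the following standard facts. An operator on $C(\Ob)$ is \emph{strongly positive} if it maps nonzero nonnegative functions to strictly positive ones.
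\begin{itemize}
\item[(F1)] Let $B$ be a positive operator on $X$. If $Bu\ge cu$ for some $u\ge0$, $u\ne0$, then $r(B)\ge c$. If $X=C(\Ob)$ and $Bu\le cu$ with $\min u>0$, then $r(B)\le c$. Both follow from Gelfand's formula.
\item[(F2)] (Krein--Rutman; see \cite[\S19]{De}.) If $B$ is compact and positive and $r(B)>0$, then $r(B)$ has a nonnegative eigenvector. If $B$ is compact and positive on $C(\Ob)$ and some power of $B$ is strongly positive, then $r(B)>0$ is an algebraically simple eigenvalue with a strictly positive eigenfunction. All other spectral values then have smaller modulus.
\item[(F3)] (Newburgh \cite{N}.) If $B_j\to B$ in operator norm and $B$ is compact, then $r(B_j)\to r(B)$.
\item[(F4)] (\cite[Theorem VII.1.9]{Ka}.) Let $B(z)$ be a holomorphic family of compact operators on a connected open set. If $I-B(z)$ is invertible at one point, then it is invertible outside a discrete set.
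\end{itemize}

\subsection{Proof of Lemma \ref{conv}}
Compactness of sequences with bounded nonlocal energy is a familiar tool for symmetric kernels; see \cite{BCV}. We use a Fourier version of it, which needs neither symmetry nor boundary regularity.

\textbf{First step: the symbol.} Extend functions by zero outside $\Omega$. With the unitary Fourier transform,
$$\langle L_\gamma u,v\rangle=\int_{\R^N}\Psi_\gamma\widehat u\,\overline{\widehat v}\,d\xi,\qquad\Psi_\gamma(\xi)=\gamma^{-2}\int_{\R^N}J(z)(1-e^{-i\gamma z\cdot\xi})dz.$$
Since $J$ is centered, $\Psi_\gamma(\xi)\to\mathsf A\xi\cdot\xi$ locally uniformly. Moreover
\begin{equation}\label{symbol}
c\min(|\xi|^2,\gamma^{-2})\le\re\Psi_\gamma(\xi)\le|\Psi_\gamma(\xi)|\le C\min(|\xi|^2,\gamma^{-2}).
\end{equation}
By scaling, it is enough to check this for $\gamma=1$. The upper bound follows from Taylor's formula and $|\Psi_1|\le2$. For the lower bound, $\re\Psi_1$ is continuous and positive for $\xi\ne0$, is asymptotic to $\mathsf A\xi\cdot\xi$ at $0$, and tends to $1$ at infinity.

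By \eqref{symbol}, the numerical ranges of all the $L_\gamma$ lie in one sector $|\arg z|\le\vartheta<\pi/2$. In particular $e^{-tL_\gamma}$ and $\mathcal R_\gamma=(I+L_\gamma)^{-1}$ are contractions.

\textbf{Second step: $\|\mathcal R_\gamma-\mathcal R_0\|\to0$.} Since $\mathcal R_0$ is compact, it suffices to prove the following. If $\gamma_j\to0$ and $f_j\rightharpoonup f$ in $L^2(\Omega)$, then a subsequence of $u_j=\mathcal R_{\gamma_j}f_j$ converges strongly to $\mathcal R_0f$.

Testing the equation with $u_j$ and using \eqref{symbol} gives
\begin{equation}\label{energy}
\int_{\R^N}(1+|\Psi_{\gamma_j}|)|\widehat u_j|^2d\xi\le C.
\end{equation}
Pass to a subsequence with $u_j\rightharpoonup u$. As $\Omega$ is bounded, $\widehat u_j\to\widehat u$ pointwise and boundedly, and hence in $L^2_{\rm loc}$. By \eqref{symbol} and \eqref{energy}, $\int_{|\xi|>M}|\widehat u_j|^2\le CM^{-2}$ once $\gamma_j\le1/M$. Thus $u_j\to u$ strongly. Fatou's lemma in \eqref{energy} gives $u\in\mathcal V$.

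Let $v\in\mathcal V$. By the Cauchy--Schwarz inequality, the contribution of $|\xi|>M$ to $\int\Psi_{\gamma_j}\widehat u_j\overline{\widehat v}$ is at most $C(\int_{|\xi|>M}|\xi|^2|\widehat v|^2)^{1/2}$, uniformly in $j$. We may therefore pass to the limit in $\langle u_j+L_{\gamma_j}u_j,v\rangle=\langle f_j,v\rangle$. This gives $u=\mathcal R_0f$.

Finally, $(L_\gamma-z)^{-1}=\mathcal R_\gamma(I-(1+z)\mathcal R_\gamma)^{-1}$. So on each compact set disjoint from $\Sp(L_0)$, these resolvents exist for small $\gamma$ and converge uniformly in norm.

\textbf{Third step: the semigroups.} Fix $\vartheta'\in(\vartheta,\pi/2)$ and a number $b$ strictly between the first two eigenvalues of $L_0$. Apply the second step on the triangle $\{|\arg z|\le\vartheta',\ \re z\le b\}$ with a small disc around $\ell_0$ removed. The Riesz projections $P_\gamma$ associated with this disc converge in norm to $P_0=E_0(\infty)$, so they have rank one for small $\gamma$. Hence $\Sp(L_\gamma)\cap\{\re z\le b\}$ is a single simple eigenvalue, which tends to $\ell_0$. This eigenvalue is $\ell_\gamma$, because $\ell_\gamma=\gamma^{-2}(1-r(K_\gamma))$ has the least real part in $\Sp(L_\gamma)$.

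Let $\Gamma$ be the positively oriented boundary of $\{|\arg z|\le\vartheta',\ \re z\ge b\}$. For $t>0$ and small $\gamma\ge0$,
$$E_\gamma(t)=P_\gamma+\frac1{2\pi i}\int_\Gamma e^{-t(z-\ell_\gamma)}(z-L_\gamma)^{-1}dz.$$
The resolvents are uniformly bounded on $\Gamma$. On the vertical segment this follows from the second step, and on the two rays from the location of the numerical range. Also $\re z-\ell_\gamma\ge c(1+|z|)$ on $\Gamma$ for small $\gamma$. Dominated convergence now gives $E_{\gamma_j}(t_j)\to E_0(t)$ in norm, including for $t=\infty$. The same formula bounds $\|E_\gamma(t)\|$ for $t\ge1$. For $t\le1$ we have $\|E_\gamma(t)\|\le e^{\ell_\gamma}$. \qed

\end{document}
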